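# On surface subgroups of absolute Galois groups of function fields and their quasilocal fixed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a function field of dimension at least $2$ over an algebraically closed field of characteristic $0$. We prove that the absolute Galois group of $F$ contains the profinite surface group of infinite genus as a closed subgroup, and that every nonzero element of ${\rm Br}(F)$ survives over the fixed field of such a subgroup. We also determine which epimorphisms of the surface group onto finite Galois groups over $F$ lift to embeddings. The fixed fields are quasilocal, with Brauer group $\mathbb Q/\mathbb Z$. The same method gives algebraic quasilocal extensions of $F$ with larger Brauer groups. It also embeds in the absolute Galois group of $F$ the maximal pro-$p$ Galois group of every $p$-quasilocal field that contains the $p$-primary roots of unity and has a countably infinite group of $p$-th power classes.

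## Introduction

The subject of this paper is the occurrence of quasilocal fields among the algebraic extensions of function fields. A field $E$ with a primitive $p$-th root of unity is *$p$-quasilocal* if each of its cyclic extensions of degree $p$ splits every division algebra of index $p$. A field is *quasilocal* if, for every $p$, all of its finite extensions have the corresponding property. Chipchakov [Ch1] showed that residue fields of Henselian stable fields with $p$-indivisible value groups are $p$-quasilocal. In the nonreal case, the Galois group of the maximal $p$-extension $E(p)/E$ is then of *Demushkin type*: it is infinite, and $a\cup H^1=H^2$ for every nonzero $a\in H^1$, with coefficients in $\mathbb F_p$. The dimension of $H^2$ is called its degree.

The classical quasilocal fields come from valuations, and nothing essentially different is algebraic over a global field. A nonreal algebraic quasilocal extension of a global field with nonzero Brauer group has a prosolvable absolute Galois group, and its Brauer group embeds in $\mathbb Q/\mathbb Z$ [Ch2, (2.1)]. Fields without these restrictions were constructed in [SV] and [Ch3] as unions of infinite towers of function fields. For the realization of Demushkin groups of infinite rank as Galois groups, see [Lab; MW1,2; BN]. We show that two variables already suffice for the nonclassical phenomena, and we describe the Galois groups by generators and relations.

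Let $F$ be as in the abstract, and consider the profinite group
$$S=\Big\langle x_1,y_1,x_2,y_2,\dots\ \Big|\ \prod_{i\ge1}[x_i,y_i]=1\Big\rangle .$$
Our main result, Theorem 4.1, says the following about $S$. An epimorphism $S\to{\cal G}(M/F)$, with $M/F$ finite Galois, lifts to an embedding of $S$ in the absolute Galois group ${\cal G}_F$ if and only if it kills those classes of $H^2({\cal G}(M/F),\mathbb Q/\mathbb Z)$ that vanish in ${\rm Br}(F)$. It follows that the restriction map
$${\rm Br}(F)\longrightarrow\prod_{E}{\rm Br}(E),$$
where $E$ runs over the algebraic extensions of $F$ with ${\cal G}_E\cong S$, is injective. Each such $E$ is quasilocal with ${\rm Br}(E)\cong\mathbb Q/\mathbb Z$. For surfaces, the analogous statement about Henselizations at valuations trivial on the constants is false, because these split all unramified classes.

Thus, besides the abelian subgroups that come from valuations [BT], the group ${\cal G}_{\mathbb C(x,y)}$ has two-dimensional subgroups lying in no decomposition group of such a valuation. This contrasts with Neukirch's theorem [Ne], by which a subgroup of ${\cal G}_{\mathbb Q}$ isomorphic to the absolute Galois group of a $p$-adic field lies in a decomposition group. Theorem 4.1 applies as well to groups with any finite or countable number of relations, and to the Galois groups of Demushkin type studied in [Ch1].

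The proof enlarges alternately a finite quotient of the group and a finite extension of $F$, as in Iwasawa's characterization of free groups [Iw]. The invariant carried along is a homomorphism defined on a Schur multiplier. Its role for surface groups of large genus is known from Livingston [Li] and Dunfield–Thurston [DT]. Generic Galois extensions and their Brauer classes are used in the manner of Saltman [Sa]. The Noether–Lefschetz theorem then allows us to replace each generic extension by a finite one. All fields in our results contain the relevant roots of unity. In particular, we do not answer the question in [Ch1, Sect. 4] whether ${\rm Br}(E)_p$ can be nonzero when $E(p)=E$.

Subgroups of profinite groups are closed, homomorphisms are continuous, and generating sets in presentations converge to $1$. We put $[a,b]=aba^{-1}b^{-1}$ and $H^2(G)=H^2(G,\mathbb Q/\mathbb Z)$. The letter $k$ denotes an algebraically closed field of characteristic $0$, and its group $\mu$ of roots of unity is identified with $\mathbb Q/\mathbb Z$. Hence ${\rm Br}(K)=H^2({\cal G}_K)$ for every field $K\supseteq k$. A function field is a finitely generated extension of $k$, and its dimension is its transcendence degree. The symbol $\cal C$ stands either for the class of all finite groups or for the class of finite $p$-groups.

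Section 1 introduces a lifting property of profinite groups, and Section 2 verifies it for the groups in question. Section 3 contains the geometric part of the argument. The main result is proved in Section 4 and applied in Section 5.

## 1. Preliminaries on Schur multipliers and embedding problems

A central extension of a finite group $Q$ by $C$, together with a character $\chi\colon C\to\mathbb Q/\mathbb Z$, defines a class $e_\chi\in H^2(Q)$. We need two standard facts: the existence of Schur covers, and a consequence of the five-term exact sequence.

(1.1) (i) Every finite group $Q$ has a finite central extension, with kernel $C$ say, for which $\chi\mapsto e_\chi$ is an isomorphism ${\rm Hom}(C,\mathbb Q/\mathbb Z)\to H^2(Q)$.

(ii) Let $\pi\colon Q'\to Q$ be an epimorphism of finite groups with abelian kernel $N$ and class $\eta\in H^2(Q,N)$. Then the kernel of $\pi^*\colon H^2(Q)\to H^2(Q')$ consists of the images of $\eta$ under the $Q$-invariant characters of $N$.

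**Definition 1.1.** A countably based pro-$\cal C$-group $G$ has the *lifting property* if $H^2(G)$ is divisible and the following holds. Let $\varphi\colon G\to Q$ and $\pi\colon Q'\to Q$ be epimorphisms with $Q,Q'\in{\cal C}$, and let $c\colon H^2(Q')\to H^2(G)$ be a homomorphism with $c\pi^*=\varphi^*$. Then there is an epimorphism $\varphi'\colon G\to Q'$ such that $\pi\varphi'=\varphi$ and $\varphi'^*=c$.

Since $H^2(G)$ is divisible, some $c$ as above exists as soon as ${\rm Ker}(\pi^*)\subseteq{\rm Ker}(\varphi^*)$. In particular, every group in $\cal C$ is a quotient of $G$.

**Lemma 1.2.** *Let $G$ have the lifting property for the class of all finite groups. Then:*

(i) *The corestriction $H^2(U)\to H^2(G)$ is injective for every open subgroup $U$;*

(ii) *$G$ has no nontrivial abelian normal subgroup.*

*Proof.* (i) Let $\alpha\in H^2(U)$ have corestriction $0$. Choose a finite quotient $\varphi\colon G\to Q$ and a subgroup $P\le Q$ such that $U=\varphi^{-1}(P)$ and $\alpha$ is inflated from a class $\alpha_0\in H^2(P)$. For some $n$, the class $\alpha_0$ is the image of a class $\beta\in H^2(P,\mathbb Z/n)$. Put $N=(\mathbb Z/n)[Q/P]$. Let $\pi\colon Q'\to Q$ be the extension by $N$ whose class $\eta$ corresponds to $\beta$ under Shapiro's lemma.

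The invariant characters of $N$ are the multiples of the sum of the coordinates, and this sum sends $\eta$ to ${\rm cor}(\beta)$. By (1.1) (ii), ${\rm Ker}(\pi^*)$ is generated by ${\rm cor}(\alpha_0)$. This class is killed by $\varphi^*$, so $\varphi$ lifts to $Q'$. Now $\eta$ vanishes on $Q'$, whence $\beta$ vanishes on $\pi^{-1}(P)$. The lift maps $U$ into $\pi^{-1}(P)$, and therefore $\alpha=0$.

(ii) Let $\varphi\colon G\to Q$ be a finite quotient. The projection of the regular wreath product $A_5\wr Q$ on $Q$ splits, so $\varphi$ lifts to an epimorphism onto $A_5\wr Q$. The wreath product has no nontrivial abelian normal subgroup. Hence every abelian normal subgroup of $G$ is killed by every such $\varphi$. ∎

## 2. The lifting property of surface groups and of Galois groups of Demushkin type

Along with $S$ we consider groups with $r$ relations, where $1\le r\le\aleph_0$. Take a set $J$ of cardinality $r$, and let $V$ be the set of finite sequences of elements of $J\times\mathbb N$. A sequence obtained from $v\in V$ by appending a term $(j,n)$ is called a *$j$-child* of $v$. Joining each sequence to its children makes $V$ a tree, and we number its edges by the positive integers. Let $T_r$ be the profinite group with generators $x_v$, $v\in V$, and relations
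$$\rho_j=\prod_{w\text{ is a }j\text{-child of }v}[x_v,x_w]=1,\qquad j\in J,$$
where the factors are ordered by the numbers of the edges $(v,w)$. In any finite quotient of the free profinite group, only finitely many of all these commutators are nontrivial. So the products converge, and $\rho_j\to1$ when $J$ is infinite.

**Proposition 2.1.** *The groups $S$ and $T_r$ have the lifting property for the class of all finite groups. Moreover, $H^2(S)\cong\mathbb Q/\mathbb Z$ and $H^2(T_r)\cong\bigoplus_J\mathbb Q/\mathbb Z$.*

*Proof.* Write the group as $G=\Phi/R$, with $\Phi$ free on the given generators and $R$ normally generated by the $\rho_j$. For $S$, the set $J$ has one element. As $R\subseteq[\Phi,\Phi]$, the five-term sequence identifies $H^2(G)$ with ${\rm Hom}(R/[R,\Phi],\mathbb Q/\mathbb Z)$. Evaluation at the $\rho_j$ embeds this group in $\bigoplus_J\mathbb Q/\mathbb Z$.

To see that the embedding is onto, choose one commutator occurring in $\rho_j$. Send its two entries to the standard generators of the Heisenberg group modulo $n$, and all other generators to $1$. Then $\rho_j$ goes to a generator of the centre, and the other relations go to $1$. This proves the assertions on $H^2$.

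With a suitable sign convention, the identification has the following description.

(2.1) Let $\varphi\colon G\to Q$ be a homomorphism to a finite group, and let $e_\chi\in H^2(Q)$ be defined by a finite central extension and a character $\chi$. Let $h$ be any family of lifts to this extension of the images of the generators, almost all equal to $1$. Then the $j$-th component of $\varphi^*e_\chi$ is $\chi(\rho_j(h))$.

Now let $\varphi$, $\pi$ and $c$ be as in Definition 1.1. Take a central extension $H$ of $Q'$ with kernel $C$ as in (1.1) (i). There are elements $\xi_j\in C$, almost all trivial, such that $c(e_\chi)=(\chi(\xi_j))_j$ for every character $\chi$ of $C$. Let $N$ be the kernel of $H\to Q$. Lift the images of the generators under $\varphi$ to a family $h$ in $H$, almost all of whose members are $1$. Then $\rho_j(h)\in N$ for every $j$.

The group $H/[N,H]$ is a central extension of $Q$. A character $\chi$ of $N/[N,H]$ therefore defines a class $e\in H^2(Q)$, and $\pi^*e=e_{\chi|C}$. By (2.1), the equality $\varphi^*e=c\pi^*e$ reads $\chi(\rho_j(h))=\chi(\xi_j)$. Consequently,

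(2.2) $\rho_j(h)\equiv\xi_j \pmod{[N,H]}$ for every $j\in J$.

It suffices to multiply finitely many members of $h$ by elements of $N$ so that the new family generates $H$ and satisfies $\rho_j(h)=\xi_j$ for all $j$. Its image in $Q'$ then defines an epimorphism $\varphi'$ lifting $\varphi$, and $\varphi'^*=c$ by (2.1).

*The case of $S$.* Let $(a_i,b_i)$, $i\le g$, include all nontrivial pairs in $h$, and put $w_i=\prod_{l\le i}[a_l,b_l]$. Regard $W=N/[N,N]$ as an additive $Q$-module. Replace $a_i,b_i$ by $m_ia_i,n_ib_i$, with $m_i,n_i\in N$. This multiplies the value of the relation on the left by an element of $N$ whose class in $W$ is
$$\sum_{i\le g}w_{i-1}\big((1-a_ib_ia_i^{-1})m_i+(a_i-[a_i,b_i])n_i\big).$$
These classes form a subgroup $B$ of $W$.

Let $\lambda$ be a character of $W$ that kills $B$. The terms with $i=1$ give $\lambda a_1b_1=\lambda a_1$ and $\lambda a_1=\lambda[a_1,b_1]=\lambda b_1^{-1}$. Hence $\lambda$ is fixed by $a_1$ and $b_1$, and so by $w_1$. By induction it is fixed by all $a_i,b_i$, and these generate $Q$. Thus $B$ contains the image of $[N,H]$.

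In view of (2.2), we may now arrange that $\rho(h)^{-1}\xi\in[N,N]$. Write this element as a product of commutators of elements of $N$, and assign their entries to the next pairs of generators. Finally, assign the values $(n,1)$, $n\in N$, to further pairs. The resulting family has the required properties.

*The case of $T_r$.* First assign the elements of $N$ to pairwise nonadjacent vertices, each at distance at least $2$ from all vertices with $h_v\ne1$. This changes no $\rho_j(h)$, and the new family generates $H$.

The subgroup $A$ generated by the commutators $[h_v,n]$, $n\in N$, equals $[N,H]$. Indeed, $N$ normalizes $A$ because $[h_v,nn']=[h_v,n]\cdot n[h_v,n']n^{-1}$. Each $h_v$ normalizes $A$ because $h_vah_v^{-1}=[h_v,a]a$ for $a\in A$. So $A$ is normal in $H$, and $N/A$ is central in $H/A$.

Given $v$, $j$ and $n\in N$, choose a $j$-child $w$ of $v$ such that $h$ takes the value $1$ at $w$ and at all its children. Require also that the edge $(v,w)$ come after all edges contributing a nontrivial factor. Setting $h_w=n$ multiplies $\rho_j(h)$ on the right by $[h_v,n]$ and leaves the other relations unchanged. By (2.2), finitely many such operations give $\rho_j(h)=\xi_j$ for all $j$. ∎

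The second source of groups with the lifting property is provided by the results of [Ch1].

**Proposition 2.2.** *Let $E$ be a $p$-quasilocal field of characteristic different from $p$ that contains all roots of unity of $p$-power order. Assume that ${\rm Br}(E)_p\ne\{0\}$ and that $E^*/E^{*p}$ is countably infinite. Then $G={\cal G}(E(p)/E)$ has the lifting property for the class of finite $p$-groups.*

*Proof.* By [Ch1, Theorems 3.1 (ii) and 4.1 (iv)], the group $H^2(G)={\rm Br}(E)_p$ is divisible. By Kummer theory, $H^1(G,\mathbb Q_p/\mathbb Z_p)$ is divisible as well, so $H^2(G,\mathbb F_p)$ is the $p$-torsion subgroup of $H^2(G)$.

By [Ch1, Lemma 3.8 and Proposition 4.6 (i)], every open subgroup $U$ of $G$ is of Demushkin type, and the corestriction $H^2(U,\mathbb F_p)\to H^2(G,\mathbb F_p)$ is bijective. We deduce the following form of the reciprocity law of [Ch2, Theorem 3.1].

(2.3) If $a_1,\dots,a_m\in H^1(G,\mathbb F_p)$ are linearly independent, then $x\mapsto(a_i\cup x)_i$ maps $H^1(G,\mathbb F_p)$ onto $H^2(G,\mathbb F_p)^m$.

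To prove this, fix $j$ and put $U=\bigcap_{i\ne j}{\rm Ker}(a_i)$. For $y\in H^1(U,\mathbb F_p)$, the projection formula gives $a_i\cup{\rm cor}(y)=0$ when $i\ne j$. Since $a_j|_U\ne0$, the class $a_j\cup{\rm cor}(y)={\rm cor}(a_j|_U\cup y)$ takes all values. This proves (2.3).

Let $\varphi,\pi,c$ be as in Definition 1.1. By induction on the order of ${\rm Ker}(\pi)$, we may assume that this kernel is central of order $p$, with generator $z$. The class of the extension in $H^2(Q,\mathbb F_p)$ is killed by $\pi^*$. As $\varphi^*=c\pi^*$, it vanishes in $H^2(G)$, and hence in $H^2(G,\mathbb F_p)$. So $\varphi$ has a lift $\varphi_0\colon G\to Q'$. The maps $\varphi_x=z^x\varphi_0$, $x\in H^1(G,\mathbb F_p)$, are pairwise distinct lifts.

Represent a class $u\in H^2(Q')$ by a central extension $\widehat Q$ of $Q'$ by $\mathbb Q/\mathbb Z$, and lift $z$ to an element $\hat z$ of order $p$. The map $\hat g\mapsto[\hat g,\hat z]$ defines a character $\lambda_u\in H^1(Q,\mathbb F_p)$ that depends additively on $u$. If $\lambda_u=0$, then $\langle\hat z\rangle$ is normal in $\widehat Q$, and $u\in\pi^*H^2(Q)$.

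Let $s\colon G\to\widehat Q$ be a continuous map lifting $\varphi_0$. Then $g\mapsto\hat z^{x(g)}s(g)$ lifts $\varphi_x$, and comparison of the two cocycles gives
$$\varphi_x^*u=\varphi_0^*u+\varphi^*\lambda_u\cup x .$$
The homomorphism $c-\varphi_0^*$ vanishes on $\pi^*H^2(Q)$. It is therefore an $\mathbb F_p$-linear function of $\lambda_u$, with values in $H^2(G,\mathbb F_p)$. Since $\varphi^*$ is injective on $H^1(Q,\mathbb F_p)$, statement (2.3) yields an $x$ with $\varphi_x^*=c$.

There are infinitely many such $x$. Indeed, $H^1(G,\mathbb F_p)$ is infinite and $H^2(G,\mathbb F_p)\ne0$, so (2.3) allows us to prescribe freely the cup products of $x$ with any finite number of further independent characters. A lift that is not surjective is the composition of $\varphi$ with a splitting of $\pi$, and there are only finitely many splittings. Hence some $\varphi_x$ with $\varphi_x^*=c$ is surjective. ∎

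## 3. Brauer classes at closed points of varieties over function fields

In this Section $k$ is countable. We use the following results on a smooth projective connected $k$-variety $Y$ of dimension $n\ge3$ and a smooth member $Z$ of a very ample linear system $|L|$.

(3.1) (i) The restriction $H^2(Y,\mu_m)\to H^2(Z,\mu_m)$ is injective for every $m$ (weak Lefschetz theorem, [Mi, Ch. VI, Sect. 7]).

(ii) If $n\ge4$, then ${\rm Pic}(Y)\to{\rm Pic}(Z)$ is bijective [H, Ch. IV, Sect. 3].

(iii) If $n=3$ and $L$ is sufficiently ample, then ${\rm NS}(Y)$ maps onto the Néron–Severi group of the geometric generic member of $|L|$. This is the Noether–Lefschetz theorem [RS, Theorem 1], applied after an embedding $k\subset\mathbb C$.

(iv) A smooth proper family over an irreducible $k$-variety has a fibre over a $k$-point for which the specialization map from the Néron–Severi group of the geometric generic fibre is bijective. This is André's theorem [An]; see [MP, Theorem 1.1 and Proposition 3.6].

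**Lemma 3.1.** *If $L$ is sufficiently ample, then every dense open subset of $|L|$ contains a smooth $Z$, defined over $k$, for which ${\rm Br}(Y)\to{\rm Br}(Z)$ is injective.*

*Proof.* By (3.1) (ii)–(iv), we can choose $Z$ in the given subset so that ${\rm NS}(Y)\to{\rm NS}(Z)$ is surjective. As ${\rm Pic}^0(Z)$ is divisible, ${\rm Pic}(Y)$ then maps onto ${\rm Pic}(Z)/m$ for every $m$.

Suppose that $\alpha\in{\rm Br}(Y)$ vanishes on $Z$, and lift it to $\tilde\alpha\in H^2(Y,\mu_m)$. By the Kummer sequence, $\tilde\alpha|_Z$ is the class of a line bundle, which we may take to be restricted from $Y$. By (3.1) (i), $\tilde\alpha$ is itself the class of a line bundle. Thus $\alpha=0$. ∎

Let $X'\to X$ be an étale Galois cover of varieties over a field $K\supseteq k$, with group $Q$. Each $e\in H^2(Q)$ defines an element of ${\rm Br}(X)$. We write $e(x)\in{\rm Br}(K(x))$ for its value at a point $x$ of the scheme $X$.

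**Proposition 3.2.** *Let $K$ be a function field of dimension at least $2$, and assume that $X$ and $X'$ are integral. Denote by $\eta$ the generic point of $X$. Then $X$ has a closed point $x$ such that:*

(i) *The fibre of $X'$ over $x$ is connected;*

(ii) *$e(x)\ne0$ for every $e\in H^2(Q)$ with $e(\eta)\ne0$.*

*Proof.* Suppose that $\dim X\ge1$. By induction on $\dim X$, it is enough to find a point of codimension $1$ with properties (i) and (ii), since we can then replace $X$ by its closure.

After shrinking $X$, we may regard it as the generic fibre of a dominant morphism $U\to B$. Here $B$ is a projective model of $K$, and $U$ is a smooth $k$-variety to which the cover extends as a connected étale cover $U'$. By resolution of singularities, $U$ is open in a smooth projective variety $Y$ with a morphism $Y\to B$ extending the given one. We have $\dim Y\ge3$.

Take a sufficiently ample $L$ and a general $Z\in|L|$. Then $Z$ is smooth and connected, and it meets $U$. It also dominates $B$, because the fibres of $Y\to B$ have positive dimension. So the generic point $x$ of $Z$ is a point of $X$ of codimension $1$. By Bertini's irreducibility theorem [Jo, Théorème 6.3], the preimage of $Z$ in $U'$ is irreducible. This gives (i).

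Consider one of the finitely many $e$ with $e(\eta)\neq0$. Assume first that $e(\eta)$ has a nonzero residue $\chi$ along a prime divisor $D$ of $Y$. The character $\chi$ is given by a nontrivial connected cyclic étale cover of a dense open subset of $D$, and $\dim D\ge2$. For general $Z$, the intersection $D\cap Z$ is irreducible and generically transversal, and the cover stays connected over it, again by Bertini's theorem. The residue of $e(x)$ along $D\cap Z$ is the restriction of $\chi$ (see [CS, Sect. 3.7]). Hence $e(x)\ne0$.

If all residues vanish, then $e(\eta)\in{\rm Br}(Y)$ by purity [CS, Sect. 3.7]. The conditions imposed so far hold on a dense open subset of $|L|$, and we choose $Z$ in this subset as in Lemma 3.1. Since ${\rm Br}(Z)$ embeds in ${\rm Br}(k(Z))$, we obtain $e(x)\ne0$ in this case too. ∎

## 4. The main result

**Theorem 4.1.** *Let $F$ be a function field of dimension at least $2$ over an algebraically closed field $k$ of characteristic $0$. Let $G$ be a pro-$\cal C$-group with the lifting property, for instance $S$, $T_r$, or a group as in Proposition 2.2. Let $\psi\colon{\cal G}_F\to Q$ and $\varphi\colon G\to Q$ be epimorphisms onto a finite group. Then the following conditions are equivalent:*

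(i) *There is an injective homomorphism $\iota\colon G\to{\cal G}_F$ with $\psi\iota=\varphi$;*

(ii) *The kernel of $\psi^*\colon H^2(Q)\to{\rm Br}(F)$ lies in the kernel of $\varphi^*\colon H^2(Q)\to H^2(G)$.*

*If these conditions hold and $k$ is countable, then $\iota$ can be chosen so that the fixed field $E$ of $\iota(G)$ has the following property:*

(4.1) *Every geometrically integral $E$-variety $X$ for which ${\rm Br}(E)\to{\rm Br}(E(X))$ is injective has an $E$-rational point.*

The proof rests on two lemmas, in which $k$ is countable and $\overline F$ is a fixed algebraic closure of $F$.

By a *triple* $(K,\psi,\varphi)$ we mean a finite extension $K$ of $F$ in $\overline F$, together with epimorphisms $\psi\colon{\cal G}_K\to Q$ and $\varphi\colon G\to Q$ onto a finite group, such that ${\rm Ker}(\psi^*)\subseteq{\rm Ker}(\varphi^*)$. We write $M(\psi)$ for the fixed field of ${\rm Ker}(\psi)$. A triple $(K',\psi',\varphi')$ with group $Q'$ *refines* $(K,\psi,\varphi)$ if $K\subseteq K'$ and there is an epimorphism $\pi\colon Q'\to Q$ with $\pi\psi'=\psi|_{{\cal G}_{K'}}$ and $\pi\varphi'=\varphi$. In that case $M(\psi)\subseteq M(\psi')$.

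**Lemma 4.2.** *For each $z\in\overline F$, every triple $(K,\psi,\varphi)$ has a refinement $(K',\psi',\varphi')$ with $z\in M(\psi')$.*

*Proof.* Take a finite Galois extension $M'/K$ containing $M(\psi)$ and $z$. Let $Q'={\cal G}(M'/K)$ if $\cal C$ is the class of all finite groups, and let $Q'$ be a Sylow $p$-subgroup of ${\cal G}(M'/K)$ otherwise. Denote by $K'$ the fixed field of $Q'$, and by $\psi'\colon{\cal G}_{K'}\to Q'$ and $\pi\colon Q'\to Q$ the restriction maps. Both are surjective.

The map ${\rm Br}(K)\to{\rm Br}(K')$ is injective on $\psi^*H^2(Q)$. Indeed, either $K'=K$, or $H^2(Q)$ is a $p$-group and $[K':K]$ is prime to $p$. Hence the rule $\psi'^*\pi^*e\mapsto\varphi^*e$ is a well-defined homomorphism from a subgroup of ${\rm Br}(K')$ to $H^2(G)$. By divisibility, it extends to a homomorphism $h\colon{\rm Br}(K')\to H^2(G)$.

Apply the lifting property to $c=h\psi'^*$. It gives an epimorphism $\varphi'$ with $\pi\varphi'=\varphi$ and $\varphi'^*=h\psi'^*$. The last equality shows that ${\rm Ker}(\psi'^*)\subseteq{\rm Ker}(\varphi'^*)$. ∎

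**Lemma 4.3.** *For each open normal subgroup $W$ of $G$, every triple $(K,\psi,\varphi)$ has a refinement $(K',\psi',\varphi')$ with ${\rm Ker}(\varphi')\subseteq W$.*

*Proof.* Put $Q'=G/(W\cap{\rm Ker}(\varphi))$, let $\varphi'\colon G\to Q'$ and $\pi\colon Q'\to Q$ be the projections, and let $M=M(\psi)$. The group $Q'$ acts on the rational function field $\widetilde M=M(t_g\colon g\in Q')$, on $M$ through $\pi$ and on the variables by translation of the indices.

Let $X'$ be the open subset of the affine $M$-space on which the $t_g$ are pairwise distinct. The action on $X'$ is free, so $X'\to X=X'/Q'$ is an étale Galois cover of integral $K$-varieties. We claim that, at the generic point $\eta$ of $X$,

(4.2) $\{e\in H^2(Q')\colon e(\eta)=0\}=\pi^*{\rm Ker}(\psi^*)$.

The left side is the kernel of $H^2(Q',\mu)\to H^2(Q',\widetilde M^*)$. The group $\widetilde M^*/M^*$ is free abelian on the prime divisors of the affine space, and $Q'$ permutes them. Hence $H^1(Q',\widetilde M^*/M^*)=0$. So the left side is also the kernel of $H^2(Q',\mu)\to H^2(Q',M^*)$, that is, the image of $H^1(Q',M^*/\mu)$.

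Now ${\rm Ker}(\pi)$ acts trivially on the torsion-free group $M^*/\mu$. Therefore the inflation $H^1(Q,M^*/\mu)\to H^1(Q',M^*/\mu)$ is bijective. The image of $H^1(Q,M^*/\mu)$ in $H^2(Q,\mu)$ is ${\rm Ker}(\psi^*)$, and (4.2) follows.

Choose a closed point $x\in X$ as in Proposition 3.2, and put $K'=K(x)$. The fibre over $x$ is the spectrum of a Galois field extension $M'/K'$ with group $Q'$. The field $M'$ contains $M$, on which $Q'$ acts through $\pi$. Embed $M'$ in $\overline F$ over $M$. We obtain an epimorphism $\psi'\colon{\cal G}_{K'}\to Q'$ with $\pi\psi'=\psi|_{{\cal G}_{K'}}$.

By Proposition 3.2 (ii) and (4.2), ${\rm Ker}(\psi'^*)\subseteq\pi^*{\rm Ker}(\psi^*)$. This subgroup is killed by $\varphi'^*$, because $\varphi'^*\pi^*=\varphi^*$. Thus $(K',\psi',\varphi')$ is the required triple. ∎

*Proof of Theorem 4.1.* The implication (i)$\Rightarrow$(ii) is clear. Assume (ii), and suppose first that $k$ is countable. Make three lists:

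- the elements of $\overline F$;
- a countable basis of open normal subgroups of $G$;
- up to isomorphism, the pairs $(K,X)$, where $K$ is a finite extension of $F$ in $\overline F$ and $X$ is a geometrically integral $K$-variety, each pair being listed infinitely often.

Starting from $(F,\psi,\varphi)$, we construct triples $(K_n,\psi_n,\varphi_n)$ with groups $Q_n$, each refining the preceding one, by treating the three lists in turn. Entries of the first two lists are treated by Lemmas 4.2 and 4.3.

At an entry $(K,X)$ we do nothing, unless $K\subseteq K_n$ and every $e\in H^2(Q_n)$ for which $\psi_n^*e$ is split by $K_n(X)$ lies in ${\rm Ker}(\varphi_n^*)$. In that case we apply Proposition 3.2 to the cover $X_{M(\psi_n)}\to X_{K_n}$, whose source is integral. Let $K_{n+1}\subset\overline F$ be a copy of the residue field of the resulting closed point. Let $\psi_{n+1}$ be the restriction of $\psi_n$, and put $\varphi_{n+1}=\varphi_n$. By Proposition 3.2 this is a triple, and $X(K_{n+1})\ne\emptyset$.

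Put $E=\bigcup_nK_n$. For $m\ge n$, the map $\psi_n$ is surjective on ${\cal G}_{K_m}$. By compactness it is surjective on ${\cal G}_E=\bigcap_m{\cal G}_{K_m}$. The fields $M(\psi_n)$ exhaust $\overline F$, and the kernels of the $\varphi_n$ have trivial intersection. We therefore have isomorphisms
$${\cal G}_E\ \cong\ \varprojlim Q_n\ \cong\ G .$$
They give $\iota\colon G\to{\cal G}_E\subseteq{\cal G}_F$ with $\psi_n\iota=\varphi_n$ for all $n$. This proves (i).

Let $X$ be as in (4.1). It is defined over some $K_m$, and it is considered at some step $n\ge m$. If $K_n(X)$ splits $\psi_n^*e$, then the image of $\psi_n^*e$ in ${\rm Br}(E)$ is split by $E(X)$, and so is zero. Under $\iota^*$ this image is $\varphi_n^*e$. Thus a point of $X$ was adjoined at step $n$, which proves (4.1).

Finally, let $k$ be arbitrary. There are a countable algebraically closed subfield $k_0\subseteq k$ and a function field $F_0$ over $k_0$ such that $F$ is the field of fractions of $k\otimes_{k_0}F_0$, and $\psi$ factors through an epimorphism $\psi_0\colon{\cal G}_{F_0}\to Q$. Since ${\rm Ker}(\psi_0^*)\subseteq{\rm Ker}(\psi^*)$, the countable case embeds $G$ in ${\cal G}_{F_0}$ over $Q$. It remains to split the restriction ${\cal G}_F\to{\cal G}_{F_0}$.

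Choose a valuation of $k$ that is trivial on $k_0$ and has residue field $k_0$. For example, extend a monomial valuation on a transcendence basis whose elements have rationally independent values. Its Gauss extension to $F$ is trivial on $F_0$, has residue field $F_0$, and has the same value group, which is divisible. The inertia group is therefore trivial, and a decomposition group maps isomorphically onto ${\cal G}_{F_0}$ (see [EP, Ch. 5]). This gives the required splitting. ∎

## 5. On the algebraic quasilocal extensions of function fields

We keep the assumptions of Theorem 4.1 on $F$ and $k$. The first consequence is a local-global principle for ${\rm Br}(F)$.

**Corollary 5.1.** *Let $G$ be a pro-$\cal C$-group with the lifting property, $A$ a finite subgroup of ${\rm Br}(F)$, and $h\colon A\to H^2(G)$ a homomorphism. Then there are an algebraic extension $E/F$ and an isomorphism ${\cal G}_E\cong G$ under which the restriction $A\to{\rm Br}(E)$ becomes $h$. If $\cal C$ is the class of all finite groups, then $E$ can be chosen linearly disjoint from any given finite extension of $F$.*

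*In particular, every nonzero element of ${\rm Br}(F)$ keeps its order over some algebraic extension $E$ with ${\cal G}_E\cong S$.*

*Proof.* Choose a finite Galois extension $M/F$, containing the given extension, such that $A$ is inflated from $Q={\cal G}(M/F)$. In the pro-$p$ case, replace $Q$ by a Sylow $p$-subgroup and $F$ by its fixed field. The map $h$ factors through the new image of $A$, because $H^2(G)$ is $p$-primary.

Let $\psi\colon{\cal G}_F\to Q$ be the restriction, and extend $h$ to ${\rm Br}(F)$. The lifting property, applied to $Q\to1$, gives an epimorphism $\varphi\colon G\to Q$ with $\varphi^*=h\psi^*$. Theorem 4.1 lifts $\varphi$ to an embedding $\iota$, and $\iota^*\psi^*=h\psi^*$. The fixed field of $\iota(G)$ is linearly disjoint from $M$, since $\varphi$ is surjective. For the last assertion, take for $h$ an embedding of a cyclic group $A$ in $H^2(S)\cong\mathbb Q/\mathbb Z$. ∎

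Suppose that $F$ is the function field of a smooth projective surface $Y$ with ${\rm Br}(Y)\ne\{0\}$, for instance an abelian or a K3 surface. Let $v$ be a nontrivial valuation of $F$ that is trivial on $k$. Its residue field has transcendence degree at most $1$ over $k$, so the Henselization at $v$ splits all of ${\rm Br}(Y)$, by Tsen's theorem. Thus Corollary 5.1 detects classes that no such valuation detects.

**Corollary 5.2.** *For each $r$ with $1\le r\le\aleph_0$, the field $F$ has an algebraic extension $E$ with ${\cal G}_E\cong T_r$. Any such $E$, and any algebraic extension $E$ with ${\cal G}_E\cong S$ (where we put $r=1$), has the following properties:*

(i) *$E$ is quasilocal, and ${\rm Br}(E)$ is a direct sum of $r$ copies of $\mathbb Q/\mathbb Z$;*

(ii) *Every finite group is a Galois group over $E$;*

(iii) *If $F$ has dimension $2$, then $E$ has no nontrivial Henselian valuation that is trivial on $k$.*

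*Proof.* The existence of $E$, the structure of ${\rm Br}(E)$ and assertion (ii) follow from Proposition 2.1 and Theorem 4.1.

Let $E\subseteq E'\subseteq E''$ be finite extensions. By Lemma 1.2 (i), the corestriction ${\rm Br}(E'')\to{\rm Br}(E')$ is injective. Its composition with the restriction is multiplication by $[E'':E']$. Hence $E''$ splits exactly those classes of ${\rm Br}(E')$ that are killed by $[E'':E']$. In particular, $E'$ is $p$-quasilocal for every $p$, which proves (i).

Suppose that a valuation as in (iii) exists. Its inertia group is abelian and normal in ${\cal G}_E$, so it is trivial by Lemma 1.2 (ii). Then ${\cal G}_E$ is the absolute Galois group of the residue field, which has transcendence degree at most $1$ over $k$. This gives $H^2({\cal G}_E)=0$, contrary to (i). ∎

The last corollary shows that a single field, such as $\overline{\mathbb Q}(x,y)$, accounts for all the Galois groups in Proposition 2.2.

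**Corollary 5.3.** *For a nonfree pro-$p$-group $P$ of countably infinite rank, the following conditions are equivalent:*

(i) *$P\cong{\cal G}(E(p)/E)$ for a $p$-quasilocal field $E$ of characteristic different from $p$ that contains all roots of unity of $p$-power order;*

(ii) *$P$ is of Demushkin type and is isomorphic to a subgroup of ${\cal G}_F$.*

*There are such groups of every degree $r$ with $1\le r\le\aleph_0$.*

*Proof.* Assume (i). Then $P$ is of Demushkin type by [Ch1, Lemma 3.8], and ${\rm Br}(E)_p\ne\{0\}$ because $P$ is not free. So $P$ embeds in ${\cal G}_F$, by Proposition 2.2 and Theorem 4.1. Conversely, under (ii), the fixed field of the subgroup satisfies (i), again by [Ch1, Lemma 3.8].

For the last assertion, take $E$ with ${\cal G}_E\cong T_r$ as in Corollary 5.2, and let $P$ be a Sylow pro-$p$-subgroup of ${\cal G}_E$. It is of Demushkin type by [Ch1, Theorem 8.1]. Its rank is countably infinite, since every finite $p$-group is a quotient of it. Let $E'/E$ be finite of degree prime to $p$. The corestriction is injective, and its composition with the restriction is bijective on ${\rm Br}(E)_p$. Hence ${\rm Br}(E)_p\to{\rm Br}(E')_p$ is bijective. Passing to the limit over the $E'$ fixed by $P$, we find that $P$ has degree $r$. ∎

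**Remark 5.4.** The bound on the dimension in Theorem 4.1 is sharp, because function fields of curves over $k$ have projective absolute Galois groups. The proof uses the infinite genus of $S$ in an essential way. Pro-$p$ surface groups of finite genus at least $2$ do not have the lifting property, and the elementary type conjecture excludes them as maximal pro-$p$ Galois groups (see [Ef, Sect. 11]). Our argument does not cover function fields of curves over number fields, or of surfaces over $\overline{\mathbb F}_q$, for which we have no substitute for Lemma 3.1.
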